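\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathfrak X}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title{Algebraically special contact twisted cubic structures\\ and $(2,3,5)$ distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two geometries in dimension five are modelled on the exceptional group $\mathrm G_2$. One is the geometry of $(2,3,5)$ distributions, whose curvature is a binary quartic. The other is the geometry of contact twisted cubic structures, whose curvature is a binary septic. The usual twistor correspondence relates them only when both are flat. We construct a correspondence that holds in the presence of curvature. On a dense open set, a contact twisted cubic structure with a multiple root of the septic is a hypersurface in the projectivization of a $(2,3,5)$ distribution, and its cubics osculate the Jacobi curves of abnormal extremals. Structures with a non-integrable root of multiplicity at least five are in bijection with $(2,3,5)$ distributions carrying a nowhere abnormal line field. Multiplicity $5+r$ in the septic corresponds to multiplicity $r$ in the quartic. Structures with an integrable root of multiplicity at least six are locally in bijection with $5$-jets of $(2,3,5)$ distributions along hypersurfaces. This extends the Kerr theorem of Manno, Nurowski and Sagerschnig to curved structures and curved twistor spaces.
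\end{abstract}

\section{Introduction}

Let $\M$ be a $5$-manifold with a contact distribution $\C=\ker\alpha$, and put $\Omega(X,Y)=\alpha([X,Y])$ for sections $X,Y$ of $\C$. A \emph{contact twisted cubic structure}, or $\mathrm G_2$-contact structure, is a smooth field of twisted cubics $\gamma_x\subset\PP(\C_x)$ whose tangent lines are $\Omega$-isotropic. Its curvature is a binary septic $\psi$ on each $\gamma_x$. The septic vanishes identically exactly when the structure is locally that of $\mathrm G_2/\mathrm P_2$ \cite{CS,The,EM}. Following \cite{MNS}, a section $\sigma$ of $\gamma\to\M$ is called a \emph{marking}. The point, tangent line and osculating plane of $\gamma_x$ at $\sigma(x)$ define distributions
\[
\ell^\sigma\subset\D^\sigma\subset\HH^\sigma\subset\C
\]
of ranks $1,2,3,4$. The marking is \emph{integrable} if $\D^\sigma$ is integrable. When $\sigma$ is a root of $\psi$, the obstruction to integrability is a single relative invariant $J$.

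A \emph{$(2,3,5)$ distribution} is a plane field $\Delta$ on a $5$-manifold $N$ such that $\Delta'=[\Delta,\Delta]$ has rank $3$ and $[\Delta,\Delta']=TN$. Its curvature is the Cartan quartic $A\in\Gamma(\bigodot^4\Delta^*)$, and its flat model is $\mathrm G_2/\mathrm P_1$ \cite{Cartan}.

\subsection{Context and motivation}

The two flat models are the bases of a double fibration with total space $\mathrm G_2/\mathrm P_{1,2}$. Manno, Nurowski and Sagerschnig \cite{MNS} used it to prove an analogue of the Kerr theorem of relativity: integrable markings of the \emph{flat} structure correspond to generic hypersurfaces in $\mathrm G_2/\mathrm P_1$. In relativity, the Kerr theorem is the flat case of a larger subject, the study of spacetimes whose Weyl tensor has a repeated principal direction \cite{PR}. We ask for the corresponding curved theory. Call a contact twisted cubic structure \emph{algebraically special} if it is marked by a multiple root of its septic. Does such a structure have a twistor space, and can it be recovered from that space?

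The direct approach fails. The abnormal extremals of any $(2,3,5)$ distribution form, locally, a contact $5$-manifold with a field of Legendrian curves $Z_x\subset\PP(\C_x)$; see \cite{Bryant,AZ,IKTY}, and \cite{HL,HT} for the holomorphic theory. Zelenko \cite{Zelenko} identified the Cartan quartic with the fundamental projective invariant of these \emph{Jacobi curves}. As Ishikawa, Kitagawa, Tsuchida and Yukuno \cite{IKTY} deduced, the $Z_x$ are twisted cubics only if $\Delta$ is flat.

We use the marking to get around this obstruction. We choose a point on each $Z_x$ and replace $Z_x$ by its \emph{osculating twisted cubic} there. The idea of osculating the Jacobi curves appears in work of Agrachev and Zelenko \cite{AZ}, who used quadrics to recover Nurowski's conformal structure on $N$. With cubics one obtains curved $\mathrm G_2$-contact structures, and the main work below is to determine exactly which ones, and from which data.

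\subsection{Structure and main results of the article}

Section \ref{sec:cones} extends the septic to arbitrary fields of Legendrian curves and compares the septics of two fields that osculate each other. Section \ref{sec:abnormal} contains the facts about abnormal extremals that we need. These are essentially known, and we include proofs. The remaining sections contain the following results.

\begin{itemize}
\item A marking is a root of multiplicity at least $m\ge2$ if and only if, locally, the cubics have $(m+1)$-point contact (when $J\ne0$) or $m$-point contact (when $J\equiv0$) with the Jacobi curves of some $(2,3,5)$ distribution (Theorem \ref{thm:twistor}).

\item If $J\neq0$ and the multiplicity is at least five, the plane field $\D^\sigma$ and the line field $\ell^\sigma$ determine the whole structure, and they are subject only to open conditions. Multiplicity $5+r$ in the septic corresponds to multiplicity $r$ in the Cartan quartic of $\D^\sigma$ (Theorem \ref{thm:duality}).

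\item If $J\equiv0$ and the multiplicity is at least six, the structure is locally equivalent to the $5$-jet of an arbitrary $(2,3,5)$ distribution along a hypersurface (Theorem \ref{thm:kerr}). This is the curved Kerr theorem.

\item Dually, every hypersurface in a contact twisted cubic structure determines a $(2,3,5)$ distribution. The distributions obtained in this way are exactly those whose quartic has an abnormal root (Theorem \ref{thm:dual}).
\end{itemize}
The resulting dictionary is as follows.

\begin{center}
\begin{tabular}{|l|l|}
\hline
contact twisted cubic structure & $(2,3,5)$ distribution\\
\hline\hline
$J\ne0$, multiplicity $\ge5$ & any $\Delta$, with a nowhere abnormal line field $\ell$\\
$J\ne0$, multiplicity $\ge6$ & $\ell$ is a root of $A$\\
$J\ne0$, multiplicity $\ge7$ & $\ell$ is a multiple root of $A$\\
$J\ne0$, flat & $\Delta$ is flat\\
\hline
$J\equiv0$, multiplicity $\ge6$ & $5$-jet of any $\Delta$ along a hypersurface $\Sigma$\\
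$J\equiv0$, multiplicity $\ge7$ & $\Delta\cap T\Sigma$ is a fourfold root of $A$\\
\hline
restriction to a hypersurface & $A$ has an abnormal root\\
\hline
\end{tabular}
\end{center}

The first and fifth rows give the general solution of the nonlinear differential equations on their left, in terms of free data and by differentiation alone. The other multiplicity rows translate one differential condition into another. We treat the open sets on which $J\neq0$ or $J\equiv0$. Their union is dense, and we make no claim at the remaining points.

\subsection{Conventions and notation}

Everything is smooth. Angle brackets denote spans, and $\X$ is the module of vector fields. A prime on a function or vector field is a derivative in the curve parameter $\tau$. The symbol $O(\tau^k)$ means $\tau^k$ times something smooth. A line field is a \emph{root of multiplicity $\ge m$} if this holds at every point; the zero form has roots of every multiplicity. If $I$ is the ideal of a hypersurface, two distributions \emph{agree modulo $I^k$} if they have local frames differing by elements of $I^k\X$. Equivalently, they have the same $(k-1)$-jet at each point of the hypersurface.

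\section{Marked cone structures}\label{sec:cones}

\subsection{Preliminaries on Legendrian curves}

In a $4$-dimensional symplectic vector space, a \emph{Legendrian curve} will be a projective curve $[\xi(\tau)]$ such that $\xi,\xi',\xi'',\xi'''$ are independent and $\Omega(\xi,\xi')=0$. Differentiating gives
\[
\xi^\perp=\sn{\xi,\xi',\xi''},\qquad \Omega(\xi',\xi'')\neq0 .
\]
We mark the point $\tau=0$. Choose a basis $e_0,\dots,e_3$ adapted to the osculating flag there, with $\Omega(e_0,e_3)=-\Omega(e_1,e_2)=1$ and all other products of the form $\Omega(e_i,e_j)$, $i<j$, equal to zero. The curve can be written as $e_0+\tau e_1+ue_2+ge_3$, and the Legendrian condition is $g'=\tau u'-u$. With $F=(\tau u-g)/2$ this gives
\begin{equation}\label{normal}
\xi=e_0+\tau e_1+F'e_2+(\tau F'-2F)e_3,\qquad F=O(\tau^3),\quad F'''(0)\ne0 .
\end{equation}
Conversely, each such $F$ defines a Legendrian curve.

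Two marked curves have \emph{$n$-point contact} if they have parametrizations $\xi,\hat\xi$ with $\hat\xi-\xi=O(\tau^n)$. For $n\ge2$, this means that they have the same flag and $\hat F-F=O(\tau^{n+1})$.

\begin{lemma}\label{lem:osc}
There is exactly one twisted cubic having six-point contact with a given marked Legendrian curve. It is Legendrian and depends smoothly on the $5$-jet of the curve.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_3$ be the linear coordinates. Rescaling $x_2$ and $x_3$ by a common factor, we may assume $g=\tau^3+O(\tau^4)$. Consider the symplectic maps
\[
x_1\mapsto x_1+\epsilon x_2,\qquad
(x_0,x_1)\mapsto(x_0+\epsilon x_2,\,x_1-\epsilon x_3),\qquad
x_0\mapsto x_0+\epsilon x_3 .
\]
They change $g=x_3/x_0$, as a function of $\tau=x_1/x_0$, by $-9\epsilon\tau^4$, $9\epsilon\tau^5$ and $2\epsilon\tau^6$ respectively, up to higher order terms. Applying them in turn we reach $g=\tau^3+O(\tau^7)$, that is, $F=\tau^3+O(\tau^7)$. The cubic $(1,\tau,3\tau^2,\tau^3)$ then has the required contact, and the construction is smooth.

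For any twisted cubic with this contact, $\Omega(\xi,\xi')$ is a polynomial of degree at most four vanishing to order five. So the cubic is Legendrian, and on it $u=3\tau^2+O(\tau^6)$ and $g=\tau^3+O(\tau^7)$. The quadrics $3x_0x_3-x_1x_2$ and $9x_1x_3-x_2^2$ restrict to sextics with a zero of order at least seven, so they vanish on the cubic. This forces $u=3\tau^2$ and $g=\tau^3$.
\end{proof}

We call this cubic the \emph{osculating cubic}.

\subsection{The septic and the invariant $J$}

A \emph{marked cone structure} on $(\M,\C)$ is a smooth field of germs of marked Legendrian curves in $\PP(\C)$. Locally it is given by a family $\xi(\tau)$ of sections of $\C$. Since $\Omega(\xi,\xi')=0$, the bracket $[\xi,\xi']$, taken at fixed $\tau$, lies in $\C$. Put
\begin{equation}\label{psi}
\psi=\Omega([\xi,\xi'],\xi).
\end{equation}
If we rescale $\xi$ or reparametrize it, in a way that may depend on the point of $\M$, the bracket changes by a nonzero factor and by terms in $\sn{\xi,\xi',\xi''}=\xi^\perp$. Hence $\psi$ is well defined up to a nowhere vanishing factor.

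For a contact twisted cubic structure we may take $\xi$ to be a cubic polynomial in $\tau$. Then $[\xi,\xi']$ has degree at most four and $\psi$ has degree at most seven. This is the septic of the introduction. Indeed, there is a partial connection preserving $\gamma$ whose torsion $T$ is the harmonic curvature, a section of a weighted $\bigodot^7\mathbb R^2$ bundle \cite{CS,EM}. In $[\xi,\xi']=\nabla_\xi\xi'-\nabla_{\xi'}\xi-T(\xi,\xi')$ the first two terms lie in $\xi^\perp$, so $\psi=-\Omega(T(\xi,\xi'),\xi)$. Thus $\sigma$ is a root of multiplicity $\ge m$ exactly when $\psi=O(\tau^m)$, and $\psi=O(\tau^8)$ implies flatness.

Now take a local frame $e_0,\dots,e_3$ of $\C$ as in \eqref{normal}, so that $F=F(x,\tau)$. Write $c(\sum a_ie_i,\sum b_je_j)=\sum a_ib_j[e_i,e_j]$. From $\Omega(e_2,\xi)=\tau$ and $\Omega(e_3,\xi)=-1$ we obtain
\begin{equation}\label{psiF}
\psi=\xi(F')-2\xi'(F)+\Omega\big(c(\xi,\xi'),\xi\big).
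\end{equation}
Define
\[
J=\Omega([e_0,e_1],e_1),\qquad K=\Omega([e_0,e_2],e_0).
\]
Expanding \eqref{psiF} gives
\begin{equation}\label{low}
\psi=\Omega([e_0,e_1],e_0)+\big(J+F'''(0)K\big)\tau+O(\tau^2).
\end{equation}
In particular, an integrable marking is always a root. If $\sigma$ is a root, then $[e_0,e_1]\equiv Je_2$ modulo $\D^\sigma$, so $\sigma$ is integrable if and only if $J\equiv0$. For flat structures, $J$ is a nonzero multiple of the invariant of the same name in \cite{MNS}.

\begin{lemma}\label{lem:J}
Suppose $\psi=O(\tau^2)$. Then $J$ and $K$ have the same zeros. Where $J\ne0$, the plane field $\D^\sigma$ is a $(2,3,5)$ distribution, $(\D^\sigma)'=\HH^\sigma$, and $\HH^\sigma+[\ell^\sigma,\HH^\sigma]=\C$.
\end{lemma}

\begin{proof}
By \eqref{low}, $J=-F'''(0)K$. Moreover $[e_0,e_1]\equiv Je_2$ modulo $\D^\sigma$, $[e_0,e_2]\equiv-Ke_3$ modulo $\HH^\sigma$, and $[e_1,e_2]\notin\C$.
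\end{proof}

\subsection{Comparison of osculating cone structures}

\begin{lemma}\label{lem:comp}
Let $F$ and $\hat F$ define marked cone structures in the same frame. Suppose $\hat F-F=h\tau^k+O(\tau^{k+1})$, with $k\ge3$ and $h\in C^\infty(\M)$. Then
\begin{equation}\label{alg}
\hat\psi-\psi=k(k-1)Kh\,\tau^{k-2}+O(\tau^{k-1}).
\end{equation}
If $K\equiv0$, then
\begin{equation}\label{transport}
\hat\psi-\psi=\big(k\,e_0(h)+a_kh\big)\tau^{k-1}+O(\tau^k),
\end{equation}
where the function $a_k$ depends only on $k$ and the frame.
\end{lemma}

\begin{proof}
Substituting $\xi'=(e_1-F'e_3)+F''(e_2+\tau e_3)$ in \eqref{psiF} gives
\[
\psi=\xi(F')+\mu F''+\nu .
\]
Here $\mu$ and $\nu$ are smooth functions of $x,\tau,F,F'$ and the $e_i(F)$, determined by the frame. Since $F$, $F'$ and $e_i(F)$ are $O(\tau^2)$, we have $\mu=K+\mu_1\tau+O(\tau^2)$ with $\mu_1$ independent of $F$. Put $\delta=\hat F-F$. Then
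\[
\hat\psi-\psi=\xi(\delta')+\mu\delta''+(\hat\nu-\nu)+(\hat\xi-\xi)(\hat F')+(\hat\mu-\mu)\hat F''.
\]
The last two terms are $O(\tau^k)$. Modulo $O(\tau^k)$, the first term is $k\,e_0(h)\tau^{k-1}$ and the third is $k\nu_1h\tau^{k-1}$, where $\nu_1$ is $\partial\nu/\partial F'$ evaluated at $(x,0,\dots,0)$. The second term is $k(k-1)Kh\tau^{k-2}+O(\tau^{k-1})$. When $K\equiv0$ it is $k(k-1)\mu_1h\tau^{k-1}+O(\tau^k)$.
\end{proof}

\section{Abnormal extremals of $(2,3,5)$ distributions}\label{sec:abnormal}

\subsection{The double fibration}\label{sec:double}

Let $\Delta=\sn{Y_1,Y_2}$ be a $(2,3,5)$ distribution on $N$. Put $Y_3=[Y_1,Y_2]$, $Y_4=[Y_1,Y_3]$ and $Y_5=[Y_2,Y_3]$. On $\pi:\PP(\Delta)\to N$ we use the fibre coordinate $\lambda$ of the line spanned by $Y=Y_1+\lambda Y_2$. The vertical line field is $L=\sn{\partial_\lambda}$. With $W=[Y,Y_3]=Y_4+\lambda Y_5$, there is a canonical flag
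\[
\T^2=\sn{\partial_\lambda,Y},\qquad \T^3=\pi^{-1}\Delta,\qquad \T^4=\pi^{-1}\Delta',\qquad \T^5=\T^4+\sn{W}.
\]
If $\zeta$ spans $L$ and $y$ is any section of $\T^2$ transversal to $L$, then
\begin{equation}\label{flag}
\T^j=\sn{y,\ \zeta,\ \ad_y\zeta,\ \dots,\ \ad_y^{\,j-2}\zeta},\qquad 2\le j\le5 .
\end{equation}
Since $[\partial_\lambda,W]=[Y_2,Y_3]=Y_5$, the Levi form of $\T^5$ has rank four. Its kernel $V$ is spanned by
\begin{equation}\label{v}
v=Y-b\,\partial_\lambda,\qquad\text{where }[Y,W]\equiv b\,Y_5 \mod \T^5 .
\end{equation}
The integral curves of $V$ are the \emph{abnormal extremals}.

Let $\M\subset\PP(\Delta)$ be a hypersurface transversal to $V$. Then $\C=\T^5\cap T\M$ is a contact distribution. The flow of $v$ gives coordinates $(x,\tau)$ near $\M$, with $v=\partial_\tau$ and a projection $p(x,\tau)=x$. Put $\xi(\tau)=dp(\partial_\lambda)$. Then
\begin{equation}\label{taylor}
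\xi^{(j)}=dp(\ad_v^{\,j}\partial_\lambda),\qquad \T^j=\sn{\partial_\tau,\xi,\dots,\xi^{(j-2)}}.
\end{equation}
The inclusion $[\T^3,\T^3]\subset\T^4$ shows that the curves $Z_x=[\xi(\tau)]$ are Legendrian. So they form a marked cone structure $Z$ on $\M$, and the same inclusion shows that
\begin{equation}\label{psiZ}
\psi_Z\equiv0 .
\end{equation}
The osculating flag of $Z$ consists of the distributions $\T^j\cap T\M$.

\begin{definition}
The marked contact twisted cubic structure \emph{induced} on $\M$ is the field of osculating cubics of the curves $Z_x$ at $\tau=0$.
\end{definition}

By \eqref{taylor} and Lemma \ref{lem:osc}, it is computed from the vectors $\ad_v^{\,j}\partial_\lambda$, $j\le5$, along $\M$. No differential equation has to be solved.

If $L$ is transversal to $\M$ at $x$, then $\pi|_\M$ is a local diffeomorphism carrying $\D^\sigma$ to $\Delta$, so $J(x)\neq0$. If $L$ is tangent to $\M$ at $x$, then $J(x)=0$, because $[L,\T^3]\subset\T^3$.

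A line field $\ell\subset\Delta$ is a section of $\pi$. We call it \emph{abnormal} at a point if $V$ is tangent to this section there. The section pulls $\T^5$ back to $\Delta'+[\ell,\Delta']$. Hence
\begin{equation}\label{abn}
\ell\text{ is not abnormal at }x\iff\Delta'+[\ell,\Delta']\text{ is contact at }x .
\end{equation}

\subsection{The Cartan quartic}\label{sec:quartic}

Let $\mathfrak g$ be the split Lie algebra of type $\mathrm G_2$, with short simple root $\alpha_1$, long simple root $\alpha_2$ and Borel subalgebra $\mathfrak b$. Grade $\mathfrak g$ by the coefficient of $\alpha_1$. Choose nonzero $E\in\mathfrak g_{-\alpha_1}$ and $E_0\in\mathfrak g_{-\alpha_2}$, and put $E_j=\ad_E^{\,j}E_0$. Then $E_j$ has degree $-j$ and $E_4=0$. The two maximal parabolic subalgebras are $\mathfrak p_1=\mathfrak b+\sn{E_0}$ and $\mathfrak p_2=\mathfrak b+\sn{E}$.

The distribution $\Delta$ has a normal Cartan connection $(\mathcal G\to N,\omega)$ of type $(\mathfrak g,\mathrm P_1)$. We use two classical properties of its curvature $\kappa$; see \cite{Cartan}, \cite[\S3]{Zelenko} and \cite[\S4.3.2]{CS}.
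\begin{enumerate}
\item[(K1)] $\kappa$ takes values in $\mathfrak p_1$. On arguments of degrees $i$ and $j$, its value has degree at least $i+j+4$.
\item[(K2)] Let $\kappa^0$ be the $E_0$-component of $\kappa$. For $X$ of degree $-1$ we have $\kappa^0(X,E_3)=c_0A(X,E,E,E)$, with a constant $c_0\ne0$.
\end{enumerate}
Write $\mathcal A=A(Y,Y,Y,Y)$, a function on $\PP(\Delta)$. The next lemma is a quantitative form of Zelenko's theorem \cite{Zelenko}.

\begin{lemma}\label{lem:quartic}
Let $r\ge0$. The curve $Z_x$ has $(6+r)$-point contact with its osculating cubic if and only if $\mathcal A$ vanishes to order $r$ at $x$ along $V$. If $\mathcal A$ vanishes along the abnormal extremal through $x$, then $Z_x$ is an arc of a twisted cubic.
\end{lemma}

\begin{proof}
Let $q:\mathcal G\to\mathcal G/\mathrm P_{1,2}=\PP(\Delta)$ be the projection, and write $\tilde X=\omega^{-1}(X)$ for $X\in\mathfrak g$. The bracket $[\tilde X_1,\tilde X_2]$ corresponds to $[X_1,X_2]-\kappa(X_1,X_2)$. The field $\tilde E_0$ projects into $L$. The distribution $\T^5$ corresponds to the $\ad_E$-invariant subspace $\mathfrak p_2+\sn{E_0,\dots,E_3}$, which contains $\mathfrak p_1$. So, by (K1), $\tilde E$ projects into $V$.

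Along a flow line of $\tilde E$ with parameter $t$, starting over $x$, put $\varepsilon_j(t)=d(p\circ q)\tilde E_j\in\C_x$. Then $[\varepsilon_0(t)]$ parametrizes $Z_x$, and $d\varepsilon_j/dt=d(p\circ q)[\tilde E,\tilde E_j]$. We have $\kappa(E,E_0)=0$, and (K1) gives $\kappa(E,E_j)\in\mathfrak b$ for $j=1,2$. Hence $d\varepsilon_j/dt=\varepsilon_{j+1}$ for $j\le2$, and by (K2)
\[
\frac{d^4\varepsilon_0}{dt^4}=a(t)\,\varepsilon_0,\qquad a=-c_0A(E,E,E,E).
\]
The function $a$ is a nowhere vanishing multiple of $\mathcal A$. This proves the last assertion.

Suppose $a=a_rt^r+O(t^{r+1})$. The coordinates of $\varepsilon_0(t)$ in the basis $\varepsilon_i(0)$ are
\[
x_i=\frac{t^i}{i!}\big(1+a_r\beta_it^{r+4}+O(t^{r+5})\big),\qquad \beta_i=\frac{(i+r)!}{(i+r+4)!}.
\]
With $\tau=x_1/x_0$ this gives
\[
\frac{x_2}{x_0}=\frac{\tau^2}{2}+\frac{a_r}{2}(\beta_0-2\beta_1+\beta_2)\tau^{r+6}+O(\tau^{r+7}),\qquad
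\frac{x_3}{x_0}=\frac{\tau^3}{6}+O(\tau^{r+7}).
\]
The sequence $\beta_i$ is strictly convex, so $\beta_0-2\beta_1+\beta_2>0$. Therefore the osculating cubic is
\begin{equation}\label{cubic}
\sum_{j=0}^3\frac{t^j}{j!}\,\varepsilon_j(0).
\end{equation}
The contact is $(r+6)$-point, and it is $(r+7)$-point exactly when $a_r=0$.
\end{proof}

\section{Twistor spaces of algebraically special structures}

\begin{definition}
Let $(\M,\C,\gamma,\sigma)$ be a marked contact twisted cubic structure. A \emph{twistor realization of order $n$} is an embedding $\M\subset\PP(\Delta)$, for some $(2,3,5)$ distribution $\Delta$, with the following properties. The hypersurface $\M$ is transversal to $V$, we have $\C=\T^5\cap T\M$, and the marked curves $\gamma_x$ and $Z_x$ have $n$-point contact for all $x$.
\end{definition}

By Lemma \ref{lem:osc}, a realization has order six exactly when $(\gamma,\sigma)$ is the induced structure.

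\begin{theorem}\label{thm:twistor}
Let $\sigma$ be a root of the septic of $\gamma$, and let $m\ge2$.
\begin{enumerate}
\item Suppose $J$ is nowhere zero. Then $\sigma$ has multiplicity $\ge m$ if and only if there is a twistor realization of order $m+1$. In that case the section $\ell^\sigma:\M\to\PP(\D^\sigma)$ is such a realization.
\item Suppose $J\equiv0$. Then $\sigma$ has multiplicity $\ge m$ if and only if every point has a neighbourhood with a twistor realization of order $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose a realization of order $n\ge2$ is given. Then $\gamma$ and $Z$ have the same flag, and $F_\gamma-F_Z=O(\tau^{n+1})$. By \eqref{psiZ} and \eqref{alg}, $\psi_\gamma=O(\tau^{n-1})$. If $J\equiv0$, then $K\equiv0$ by Lemma \ref{lem:J} applied to $Z$, and \eqref{transport} gives $\psi_\gamma=O(\tau^n)$. This proves both ``if'' statements.

Now suppose $\psi_\gamma=O(\tau^m)$ and $J\ne0$. By Lemma \ref{lem:J} and \eqref{abn}, $\D^\sigma$ is a $(2,3,5)$ distribution and $\ell^\sigma$ is nowhere abnormal. The section $\ell^\sigma$ thus gives $\M$ a cone structure $Z$, whose osculating flag is again $\ell^\sigma\subset\D^\sigma\subset\HH^\sigma\subset\C$. Hence $F_\gamma-F_Z=O(\tau^3)$. Since $K\ne0$, formula \eqref{alg} shows successively that the coefficients of $\tau^3,\dots,\tau^{m+1}$ in $F_\gamma-F_Z$ vanish. This proves part 1.

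Finally suppose $\psi_\gamma=O(\tau^m)$ and $J\equiv0$, so that $K\equiv0$. Put $n=m+4$. We work near a fixed point of $\M$.

\smallskip
\emph{Step 1: improving the cone structure.} For $k=m+1,\dots,n$ in turn, we add to $F$ a term $h\tau^k$ that cancels the coefficient of $\tau^{k-1}$ in $\psi$. By \eqref{transport}, this requires solving a linear ordinary differential equation for $h$ along the integral curves of $e_0$. We choose a solution vanishing at the base point, so that $F'''(0)$ remains nonzero nearby. The result is a marked cone structure $Z^\flat$, given by a family $\xi$, that has $m$-point contact with $\gamma$ and satisfies $\psi=O(\tau^n)$.

\smallskip
\emph{Step 2: the distribution $\Delta$.} On the $6$-manifold with coordinates $(x,\tau)$, let $I$ be the ideal of $\M=\{\tau=0\}$, and put $\T^j_\flat=\sn{\partial_\tau,\xi,\dots,\xi^{(j-2)}}$. Write
\[
[\xi,\xi']\equiv f_2\,\xi''+f_3\,\xi'''\mod\sn{\xi,\xi'}.
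\]
Then $f_3\in I^n$ by \eqref{psi}, and $f_2\in I$ by integrability. So the field $\zeta=\xi-f_2\partial_\tau$ is tangent to $\M$, and
\begin{equation}\label{almost}
[\zeta,\T^3_\flat]\subset\T^3_\flat+I^n\X .
\end{equation}
Straighten $\zeta$, so that the $6$-manifold is locally $N\times\mathbb R$, with $\zeta=\partial_s$ and $\M=\Sigma\times\mathbb R$. Let $\pi$ be the projection to $N$. The quotient $\T^3_\flat/\sn\zeta$ is a family $\Delta_s$ of plane fields on $N$. By \eqref{almost}, its $s$-derivative vanishes to order $n$ along $\Sigma$. With $\Delta=\Delta_0$, it follows that $\T^3_\flat$ and $\pi^{-1}\Delta$ agree modulo $I^n$.

Brackets of length at most three of sections of $\T^3_\flat$ produce $\xi''$, $\xi'''$ and $[\xi',\xi'']\notin\C$, so they span the tangent space. The same then holds for $\pi^{-1}\Delta$ at points of $\M$. Thus $\Delta$ is a $(2,3,5)$ distribution near the base point.

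\smallskip
\emph{Step 3: comparison with the Jacobi curves of $\Delta$.} Choose a frame $Y_1,Y_2$ of $\Delta$ and functions $f\neq0$ and $\lambda$ such that
\[
d\pi(\partial_\tau)\equiv f\,(Y_1+\lambda Y_2)\mod I^n .
\]
Since $[\zeta,\partial_\tau]\equiv-\xi'$ modulo $\partial_\tau$, and $\xi'\notin\T^2_\flat$, we have $\partial_s\lambda\neq0$ along $\M$. So $(\pi,\lambda)$ identifies our $6$-manifold locally with $\PP(\Delta)$. Under this identification $\zeta$ spans $L$, and $\partial_\tau$ is congruent modulo $I^n\X$ to a section $y$ of $\T^2$ transversal to $L$.

Formula \eqref{flag} also holds for $\T^5_\flat$, with $\partial_\tau$ in place of $y$. Each bracket lowers the power of $I$ by at most one, so $\T^5$ and $\T^5_\flat$ agree modulo $I^{n-3}$. Their Levi forms have constant rank four, so the kernels $V$ and $\sn{\partial_\tau}$ agree modulo $I^{n-4}=I^m$. Choose $v$ spanning $V$ with $v-\partial_\tau\in I^m\X$. Then $\M$ is transversal to $V$, and $\ad_v^{\,j}\zeta=\ad_{\partial_\tau}^{\,j}\zeta$ along $\M$ for $j\le m-1$. Formula \eqref{taylor} is valid for any spanning fields of $V$ and $L$. It shows that $Z$ has $m$-point contact with $Z^\flat$, and therefore with $\gamma$.
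\end{proof}

\section{A duality between the two curved $\mathrm G_2$ geometries}

\begin{theorem}\label{thm:duality}
On any $5$-manifold $\M$, the map $(\C,\gamma,\sigma)\mapsto(\D^\sigma,\ell^\sigma)$ is a bijection between
\begin{enumerate}
\item[(a)] marked contact twisted cubic structures such that $\sigma$ is a root of multiplicity $\ge5$ and $J$ is nowhere zero, and
\item[(b)] pairs $(\Delta,\ell)$, where $\Delta$ is a $(2,3,5)$ distribution and $\ell\subset\Delta$ is a nowhere abnormal line field.
\end{enumerate}
The inverse sends $(\Delta,\ell)$ to the structure induced on $\ell(\M)\subset\PP(\Delta)$. For every $r\ge0$, the marking $\sigma$ is a root of the septic of multiplicity $\ge5+r$ if and only if $\ell$ is a root of the Cartan quartic of multiplicity $\ge r$.
\end{theorem}

\begin{proof}
Given $(\Delta,\ell)$, the induced structure has $\D^\sigma=\Delta$, $\ell^\sigma=\ell$ and $J\ne0$. It has a realization of order six, so its multiplicity is $\ge5$ by Theorem \ref{thm:twistor}. Conversely, for a structure as in (a), the realization $\ell^\sigma:\M\to\PP(\D^\sigma)$ has order six by the same theorem. So the structure is the induced one, and the two maps are mutually inverse.

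By Theorem \ref{thm:twistor}, $\sigma$ has multiplicity $\ge5+r$ if and only if this realization has order $6+r$. By Lemma \ref{lem:quartic}, this holds if and only if $\mathcal A$ vanishes to order $r$ along $V$ at every point of $\ell(\M)$. The hypersurface $\ell(\M)$ is transversal to both $V$ and $L$. So the condition says that $\mathcal A$ lies in the $r$th power of the ideal of $\ell(\M)$, and equivalently that $\mathcal A$ vanishes to order $r$ along $L$ at every point of $\ell(\M)$. This is the statement that $\ell$ is a root of $A$ of multiplicity $\ge r$.
\end{proof}

The bijection commutes with diffeomorphisms, so corresponding objects have the same symmetries. The case $r=1$ has the following meaning.

\begin{corollary}
Contact twisted cubic structures marked by a nowhere integrable root of multiplicity $\ge6$ are equivalent to $(2,3,5)$ distributions together with a nowhere abnormal root of the Cartan quartic.
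\end{corollary}

The degrees of the septic and the quartic differ by three, while the multiplicities differ by five. This discrepancy yields a statement of Goldberg--Sachs type that needs no field equation.

\begin{corollary}\label{cor:GS}
\leavevmode
\begin{enumerate}
\item In Theorem \ref{thm:duality}, $\gamma$ is flat if and only if $\Delta$ is flat. In particular, the marked contact Engel structures of \cite{MNS} with $J\ne0$ are the nowhere abnormal line fields in flat $(2,3,5)$ distributions.
\item A line field that is a root of multiplicity $\ge3$ of the Cartan quartic is abnormal wherever $A\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $A=0$, take $r=3$ to get $\psi=0$. If $\psi=0$, take $r=5$ to get $A=0$. Now suppose that a root of multiplicity $\ge3$ is not abnormal at some point. Then it is nowhere abnormal nearby, and $r=3$ gives $\psi=0$ there. Hence $A=0$ there.
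\end{proof}

Distributions with a triple or quadruple root were already studied by Cartan \cite{Cartan}, and we do not claim part 2 as new. The following example shows that it fails for double roots. It also shows that even a sevenfold root of the septic need not be integrable.

\begin{example}
Consider left-invariant vector fields on $\mathrm{SL}(2,\mathbb R)\ltimes\mathbb R^2$ whose nonzero brackets are
\[
[H,X_\pm]=\pm2X_\pm,\quad [X_+,X_-]=H,\quad [H,U_\pm]=\pm U_\pm,\quad [X_\pm,U_\mp]=U_\pm .
\]
Put $Y_1=X_-+U_+$ and $Y_2=X_++U_-$. Let $\C=\sn{Y_1,Y_2,H,U_+}$, and normalize $\alpha(U_-)=1$. The nonzero products are $\Omega(Y_1,U_+)=1$ and $\Omega(Y_2,H)=3$. For the twisted cubic
\[
\xi=Y_1+\tau Y_2-\tfrac12\tau^2H+\tau^3\big(\tfrac12U_+-\tfrac3{10}Y_1\big)
\]
one finds
\[
[\xi,\xi']=-H+\tau(3U_+-2Y_1)+\tau^2Y_2-\tfrac35\tau^3H+\tau^4\big(\tfrac15U_+-\tfrac3{10}Y_1\big).
\]
This lies in $\C$, so the cubic is Legendrian, and \eqref{psi} gives $\psi=-\tfrac9{100}\tau^7$. Since $[Y_1,Y_2]=-H$, we have $J\ne0$. By Theorem \ref{thm:duality}, $\sn{Y_1,Y_2}$ is a nowhere flat $(2,3,5)$ distribution, and $\sn{Y_1}$ is a nowhere abnormal double root of its quartic.
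\end{example}

\section{A Kerr theorem for curved structures}

A \emph{twistor datum} $(N,\Delta,\Sigma,z)$ consists of a $(2,3,5)$ distribution $\Delta$ on $N$, a hypersurface $\Sigma\subset N$, and a line $z\subset\Delta$ at a point of $\Sigma$ that is not tangent to $\Sigma$. Near $z$, the hypersurface $\M_\Sigma=\pi^{-1}(\Sigma)\subset\PP(\Delta)$ is transversal to $V$. It therefore carries an induced marked contact twisted cubic structure.

\begin{theorem}[Curved Kerr theorem]\label{thm:kerr}
\leavevmode
\begin{enumerate}
\item The marking of $\M_\Sigma$ is integrable, and it is a root of multiplicity $\ge6$. Every marked contact twisted cubic structure with these two properties is locally of this form.
\item Two twistor data give equivalent germs of marked structures if and only if there is a germ of diffeomorphism that carries $(N_1,\Sigma_1,z_1)$ to $(N_2,\Sigma_2,z_2)$ and carries the $5$-jet of $\Delta_1$ along $\Sigma_1$ to that of $\Delta_2$ along $\Sigma_2$.
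\item The multiplicity is $\ge7$ if and only if, at every point of $\Sigma$, the line $\Delta\cap T\Sigma$ is a root of the Cartan quartic of multiplicity $\ge4$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} By Section \ref{sec:double}, a realization has $J\equiv0$ exactly when it is everywhere tangent to $L$, that is, when it is locally of the form $\M_\Sigma$. So part 1 is Theorem \ref{thm:twistor} with $m=6$.

\smallskip
\emph{Part 2: the $5$-jet determines the structure.} Let $I$ be the ideal of $\Sigma$, and let $\Delta$ and $\hat\Delta$ have frames with $\hat Y_i-Y_i\in I^6\X$. Use these frames to identify $\PP(\Delta)$ with $\PP(\hat\Delta)$, and let $I$ also denote the ideal of $\M_\Sigma$. Put
\[
\eta_j=\ad_v^{\,j}\partial_\lambda,\qquad \hat\eta_j=\ad_{\hat v}^{\,j}\partial_\lambda .
\]
The function $b$ in \eqref{v} involves three derivatives of the frame. Hence $w=\hat v-v$ lies in $I^3\eta_0+I^6\X$. We claim that
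\[
\hat\eta_j-\eta_j\in\mathfrak M_j:=I^{4-j}\eta_0+I^{5-j}\eta_1+I^{6-j}\X,\qquad 1\le j\le5,
\]
where nonpositive powers of $I$ mean the ring of all functions.

For $j=1$ the claim holds because $\eta_0=\partial_\lambda$ preserves $I$. For the inductive step, write
\[
\hat\eta_{j+1}-\eta_{j+1}=[\hat v,\hat\eta_j-\eta_j]+[w,\eta_j].
\]
We have $[\hat v,\eta_0]\in\eta_1+\mathfrak M_1$, so the Leibniz rule gives $[\hat v,\mathfrak M_j]\subset\mathfrak M_{j+1}$. The second term lies in $I^2\eta_0+I^3[\eta_0,\eta_j]+I^5\X$. For $j\geq2$ this is contained in $\mathfrak M_{j+1}$, since $I^3\X\subset\mathfrak M_3$. For $j=1$ it is contained in $\mathfrak M_2$, since $\eta_1=-Y_2+b_\lambda\partial_\lambda$ and so $[\eta_0,\eta_1]\in\sn{\eta_0}$. The claim follows.

Restrict to $\M_\Sigma$, where $\hat v=v$. By \eqref{taylor} there are functions $c_1,c_2,c_3$ such that
\begin{align*}
\hat\xi(\tau)&=\xi(\tau)+(c_1\tau^4+c_2\tau^5)\,\xi(0)+c_3\tau^5\,\xi'(0)+O(\tau^6)\\
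&=(1+c_1\tau^4+c_2\tau^5)\,\xi\big(\tau+(c_3-c_1)\tau^5\big)+O(\tau^6).
\end{align*}
The two Jacobi curves have six-point contact, so their osculating cubics coincide.

\smallskip
\emph{Part 2: the structure determines the $5$-jet.} Suppose the two induced structures have been identified, on a manifold $\M$. Write both fields of Jacobi curves in the form \eqref{normal}, using one frame. Then $F_2-F_1=O(\tau^7)$, and $(x,\tau)$ are coordinates on each $\PP(\Delta_i)$ near $\M$. The plane $\sn{\xi,\xi'}$ is spanned by
\[
e_0-S_2e_2-S_3e_3,\qquad e_1+S_1e_2+S_2e_3,
\]
where
\[
S=(S_1,S_2,S_3)=\big(F'',\ \tau F''-F',\ \tau^2F''-2\tau F'+2F\big),\qquad S'=F'''\,(1,\tau,\tau^2).
\]
Define $\hat\tau(x,\tau)$ by $F_2''(x,\hat\tau)=F_1''(x,\tau)$. Then $\hat\tau=\tau+O(\tau^5)$. The formula for $S'$ shows that $S$ computed from $F_2$ at $\hat\tau$ differs from $S$ computed from $F_1$ at $\tau$ by $O(\tau^6)$. So $\Phi(x,\tau)=(x,\hat\tau)$ carries the distribution $\T^3$ of $\Delta_1$ to that of $\Delta_2$, modulo $I^6$. Along $\M$, the map $\Phi$ and its differential are the identity, and both vertical line fields $L_i$ equal $\ell^\sigma$.

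Choose a hypersurface $N'\subset\PP(\Delta_1)$ through the base point, transversal to $L_1$. Then $\Phi(N')$ is transversal to $L_2$. The projection $\pi_i$ maps the respective hypersurface diffeomorphically onto $N_i$, near the base point. It takes the trace of $\T^3$ to $\Delta_i$, the trace of $\M$ to $\Sigma_i$, and the trace of $\T^2$ at the base point to $z_i$. The required diffeomorphism is $\pi_2\circ\Phi\circ(\pi_1|_{N'})^{-1}$.

\smallskip
\emph{Part 3.} Pull back the Cartan connection $\omega$ of Section \ref{sec:quartic} by a local section of $q$ over $\M_\Sigma$. Modulo $\mathfrak p_2$, it maps the frame $\varepsilon_j$ of $\C$ to the elements $E_j$. By \eqref{cubic}, the induced cubics are $\xi(t)=\sum t^j\varepsilon_j/j!$, and
\[
\omega(\xi)\equiv X(t):=\exp(t\ad_E)E_0\mod\mathfrak p_2 .
\]
Since $X(t)$ does not depend on the point of $\M_\Sigma$, the structure equation gives
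\[
\omega([\xi,\xi'])\equiv[\omega(\xi),\omega(\xi')]-\kappa(\xi,\xi')\mod\mathfrak p_2 .
\]
Now $[X,X']=0$. Also, $\mathfrak p_2$ acts on $\C$ preserving the cubic, so modulo $\mathfrak p_2$ it maps $X$ and $X'$ into $\sn{X,X',X''}$. The first term on the right therefore does not contribute to \eqref{psi}. By (K1),
\[
\psi=-\kappa^0(\xi,\xi')\,\Omega(\varepsilon_0,\xi),\qquad \Omega(\varepsilon_0,\xi)=\tfrac16t^3\,\Omega(\varepsilon_0,\varepsilon_3).
\]
Since $L$ is tangent to $\M_\Sigma$, we have $\varepsilon_0\in L$, so $\kappa(\varepsilon_0,\cdot)=0$. Moreover, $d\pi(\varepsilon_1)$ spans $\Delta\cap T\Sigma$ and $d\pi(\varepsilon_2)\in\Delta'$. By (K1), $\kappa^0(\varepsilon_1,\varepsilon_2)=0$. Hence
\[
\kappa^0(\xi,\xi')=\tfrac13t^3\,\kappa^0(\varepsilon_1,\varepsilon_3)+O(t^4).
\]
By (K1) and (K2), the coefficient of $t^6$ in $\psi$ is a nonzero multiple of $A(d\pi(\varepsilon_1),Y,Y,Y)$. It vanishes for an open set of lines $\sn Y\subset\Delta$ exactly when $\Delta\cap T\Sigma$ is a root of multiplicity $\ge4$.
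\end{proof}

\begin{remark}
For $N=\mathrm G_2/\mathrm P_1$ the Jacobi curves are twisted cubics, and $\M_\Sigma$ is flat by \eqref{psiZ}. The construction is then that of the Kerr theorem in \cite{MNS}. Combining that theorem with part 2, we see that $\M_\Sigma$ is flat if and only if the $5$-jet of $\Delta$ along $\Sigma$ is locally that of the flat distribution along some hypersurface.
\end{remark}

\section{Abnormal roots of the Cartan quartic}

Theorem \ref{thm:duality} accounts for the roots of $A$ that are nowhere abnormal. The abnormal roots arise from a construction dual to that of Theorem \ref{thm:kerr}. It resembles Penrose's hypersurface twistor space \cite{PR}.

Let $(\M,\C,\gamma)$ be any contact twisted cubic structure, and let $S\subset\M$ be a hypersurface. Consider the $5$-manifold
\[
N_S=\{(x,\ell):\ x\in S,\ \ell\in\gamma_x,\ \ell\not\subset T_xS\}.
\]
Let $\Delta_S$ at $(x,\ell)$ consist of the vectors whose projection to $S$ lies in the tangent plane, along $\ell$, of the cone over $\gamma_x$.

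\begin{theorem}\label{thm:dual}
The plane field $\Delta_S$ is a $(2,3,5)$ distribution. The line field tangent to the fibres of $N_S\to S$ is abnormal and is a root of its Cartan quartic. Conversely, every $(2,3,5)$ distribution with an everywhere abnormal root of the Cartan quartic is locally of this form.
\end{theorem}

\begin{proof}
Let $\rho$ be a defining function of $S$. Near a point of $N_S$, parametrize the cubics so that $d\rho(\xi)=1$. Then $\xi',\xi'',\xi'''$ span $\Pi=\C\cap TS$, and $\Delta_S=\sn{\partial_\tau,\xi'}$. Successive brackets give $\xi''$, and then $\xi'''$ and $[\xi',\xi'']\notin\C$. So $\Delta_S$ is a $(2,3,5)$ distribution. For $\ell=\sn{\partial_\tau}$, the distribution $\Delta_S'+[\ell,\Delta_S']$ is the pullback of $\Pi$, which is nowhere contact. By \eqref{abn}, $\ell$ is abnormal.

Thus $S$ is also a hypersurface in the local space of abnormal extremals of $\Delta_S$. Let $\hat\C$ be the contact distribution of that space, and let $Z_x=[\hat\xi(\tau)]$ be the Jacobi curve at $x\in S$. Then $\hat\C\cap TS=\Pi$, and $\hat\xi\notin\Pi$, because $L$ is transversal to the section $\ell$. The tangent plane $\sn{\hat\xi,\hat\xi'}$ meets $\Pi$ in $\sn{\xi'}$.

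The two conformal symplectic forms restrict to the Levi form of $\Pi$. So the identity of $\Pi_x$ extends to a conformally symplectic isomorphism $\hat\C_x\cong\C_x$. Identify the two spaces and normalize $d\rho(\hat\xi)=1$. Then $\hat\xi'=f\xi'$ for some $f\neq0$, so $\xi$ and $\hat\xi$ are both orthogonal to $\sn{\xi',\xi''}$. It follows that $\hat\xi=\xi+g(\tau)u$, where $u$ spans the kernel of $\Omega$ on $\Pi_x$. Differentiating gives $g'u=(f-1)\xi'$. Since $\Omega(\xi',\xi'')\neq0$, the vector $\xi'$ is not proportional to $u$, and so $g$ is constant. Therefore $\hat\xi=\xi+g\,d\rho(\xi)\,u$ is the image of $\xi$ under a linear automorphism. So $Z_x$ is an arc of a twisted cubic, and $\ell$ is a root of $A$ by Lemma \ref{lem:quartic}.

Conversely, let $\ell$ be an everywhere abnormal root for a distribution $\Delta$ on $N$. Choose a hypersurface $\M\subset\PP(\Delta)$ transversal to $V$ through a point of $\ell(N)$. Give it the induced structure $\gamma$, and put $S=\M\cap\ell(N)$. Locally $\ell(N)=p^{-1}(S)$, and $\mathcal A$ vanishes on this hypersurface. By Lemma \ref{lem:quartic}, $Z_x$ is an arc of $\gamma_x$ for each $x\in S$. This identifies $\ell(N)$ locally with $N_S$. By \eqref{taylor}, the trace of $\T^3$ on $\ell(N)$ is $\Delta_S$, and $\pi$ carries this trace to $\Delta$.
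\end{proof}

Together, Theorems \ref{thm:duality} and \ref{thm:dual} show that every $(2,3,5)$ distribution with a smooth root of its quartic comes, locally on a dense open set, from a contact twisted cubic structure. It is either the plane field $\D^\sigma$ of a root of multiplicity at least six, or the distribution $\Delta_S$ of a hypersurface. By Corollary \ref{cor:GS}, a nowhere flat distribution with a triple or quadruple root is always of the second kind.

\end{document}
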